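\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{co}[defi]{Corollary}
\newtheorem{re}[defi]{Remark}
\newtheorem{ex}[defi]{Example}
\numberwithin{equation}{section}

\title[Extension of arbitrary bi-Lipschitz mappings]{On the extension of arbitrary bi-Lipschitz mappings in the optimal range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X,Y\subset\R^n$ be closed semialgebraic sets of dimension $k$, where $n\ge 2k+2$. We show that every bi-Lipschitz homeomorphism $X\to Y$, semialgebraic or not, extends to a tame bi-Lipschitz homeomorphism of $\R^n$. We also show that every bi-Lipschitz embedding into $\R^n$ of an arbitrary closed set $X\subset\R^n$ of Assouad dimension less than $\lfloor n/2\rfloor$ extends to a bi-Lipschitz homeomorphism of $\R^n$. Both bounds are optimal. Local versions are included.
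\end{abstract}

\maketitle

\section{Introduction}

Two subsets of $\R^n$ are outer Lipschitz equivalent if some bijection between them is bi-Lipschitz for the Euclidean distance. They are ambient Lipschitz equivalent if such a bijection comes from a bi-Lipschitz homeomorphism of $\R^n$. Knots and links separate the two relations in small codimension, and one expects them to coincide in large codimension.

Birbrair, Fernandes and Jelonek \cite{BFJ} confirmed this for closed semialgebraic sets $X,Y$ of dimension $k$. They extend a bi-Lipschitz homeomorphism $f:X\to Y$ to $\R^n$ when $n\ge 2k+2$ if $f$ is semialgebraic, and when $n\ge 4k+2$ if it is not. Their extensions are \emph{tame}, that is, finite compositions of linear maps of determinant one and of shears
$$(x_1,\dots,x_n)\mapsto (x_1,\dots,x_{n-1},x_n+\varphi(x_1,\dots,x_{n-1}))$$
with $\varphi$ Lipschitz. The hypothesis on $f$ matters even if one only wants to compare the sets, since bi-Lipschitz equivalent semialgebraic sets need not be semialgebraically bi-Lipschitz equivalent \cite{KLPS}. The bound $2k+2$ comes from counting the secant directions of the graph of $f$, and this count fails for a general $f$. We remove the semialgebraic hypotheses in two steps, with no loss in the dimension.

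Section 3 removes the hypothesis on the mapping.

\medskip\noindent
{\bf Theorem \ref{tame}.} {\it Let $X,Y\subset \R^n$ be closed sets contained in semialgebraic sets of dimension at most $k$. If $n\ge 2k+2$, then every bi-Lipschitz homeomorphism $f:X\to Y$ extends to a tame bi-Lipschitz homeomorphism of $\R^n$.}
\medskip

Section 4 removes the hypothesis on the sets. Here $\dim_A$ is the Assouad dimension and $\dim_N$ is the Nagata dimension.

\medskip\noindent
{\bf Theorem \ref{main}.} {\it Let $n\ge2$ and let $X\subset\R^n$ be a closed set such that either

{\rm (a)} $\dim_A X<\lfloor n/2\rfloor$, or

{\rm (b)} $n\ge 2\dim_N X+2$ and $\dim_A X<n-2$.

\noindent Then every bi-Lipschitz embedding $f:X\to\R^n$ extends to a bi-Lipschitz homeomorphism of $\R^n$, with a quantitative bound on its constant.}

\medskip\noindent
{\bf Corollary \ref{unique}.} {\it Let $X$ be a closed semialgebraic set of dimension $k$ and let $n\ge 2k+2$. Any two bi-Lipschitz embeddings of $X$ into $\R^n$ differ by a bi-Lipschitz homeomorphism of $\R^n$.}
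\medskip

No regularity of the embeddings or of their images is assumed in this corollary. For instance, every bi-Lipschitz line or circle in $\R^4$ is bi-Lipschitz unknotted. The bound $2k+2$ is optimal for every $k$, and the bound in (a) is optimal for every $n$ (Example \ref{links}).

Section 5 treats germs. For a mapping which is not semialgebraic, the local bound in \cite{BFJ} is $n\ge 4k$, and the image must be semialgebraic. We obtain $n\ge 2k+2$ for every bi-Lipschitz embedding (Theorem \ref{local}). This is optimal: Example \ref{sheets} shows that the bound $2k+1$, which holds for semialgebraic germs of mappings \cite{BFJ}, fails for general ones.

Theorem \ref{main} is a Lipschitz counterpart of the topological theorems of Bryant \cite{Br} and Shtan'ko \cite{St} on compacta in the range $n\ge 2k+2$. We borrow from that theory the plan of pushing a set close to a $k$-dimensional polyhedron at finer and finer scales. The new difficulty is that distortion must not accumulate from one scale to the next. We therefore construct an approximation of $f$ at each scale independently, and connect consecutive approximations by means of the $h$-principle of Gromov, in the form given by Eliashberg and Mishachev \cite{EM}. Uniform bounds come from colouring and compactness arguments of the kind used by Tukia and V\"ais\"al\"a \cite{TV}. The use of metric dimension to control topological wildness goes back to Luukkainen and V\"ais\"al\"a \cite{LV}.

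Other ambient extension theorems concern planar curves (Tukia \cite{Tu}), uniformly disconnected sets (MacManus \cite{Ma} in the plane, Vellis \cite{Ve} after adding a dimension) and separated nets (Dymond and Kalu\v za \cite{DK} in the plane, Lebedeva \cite{Le} in general). For $n\le3$ the sets in Theorem \ref{main} are uniformly disconnected, so its main content lies in dimensions $n\ge4$.

\section{Preliminaries}

All sets carry the Euclidean distance. We write $N(A,\delta)$ for the open $\delta$-neighbourhood of $A$. By McShane's theorem, a Lipschitz map from a subset of $\R^N$ to $\R^m$ extends to $\R^N$ with its constant multiplied by at most $\sqrt m$. We use this without comment.

A set $X$ is \emph{$(C,s)$-homogeneous} if, for $0<r\le R$, its intersection with any ball of radius $R$ can be covered by $C(R/r)^s$ balls of radius $r$. The infimum of the exponents $s$ for which some $C$ exists is $\dim_AX$. We have $\dim_NX\le k$ \emph{with constant $C$} if, for every $r>0$, the set $X$ has a cover by sets of diameter at most $Cr$ such that each subset of $X$ of diameter at most $r$ meets at most $k+1$ of them. Both dimensions are bi-Lipschitz invariants.

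We shall use five known results. The first two are needed for semialgebraic sets, and the last two only for case (b) of Theorem \ref{main}.

\begin{theo}[{\cite[Theorem 4.5]{BFJ}}]\label{bfj}
If $X\subset\R^n$ is closed and semialgebraic and $n\ge 2\dim X+2$, then every semialgebraic bi-Lipschitz embedding $X\to\R^n$ extends to a tame bi-Lipschitz homeomorphism of $\R^n$.
\end{theo}

\begin{theo}[{Valette \cite[Proposition 3.13]{Va}; see also \cite[Proposition 2.1.2 and Remark 2.1.3]{Va2}}]\label{valette}
If $A\subset\R^m$ is semialgebraic with empty interior, then some semialgebraic bi-Lipschitz homeomorphism of $\R^m$ sends $A$ into the union of the graphs of finitely many Lipschitz functions $\R^{m-1}\to\R$.
\end{theo}

\begin{theo}[{Holonomic approximation \cite[Theorem 3.1.1]{EM}}]\label{hol}
Let $Q$ be a polyhedron of positive codimension in a closed manifold $V$, let $J$ be a section of $J^1(V,\R^n)$, and let $\varepsilon>0$. There are a smooth isotopy $h_s$ of $V$, starting at the identity and moving points less than $\varepsilon$, and a smooth map $\sigma$ from a neighbourhood of $h_1(Q)$ to $\R^n$, whose $1$-jet is $\varepsilon$-close to $J$.
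\end{theo}

A compact set $Z\subset\R^n$ is \emph{$1$-LCC} if every neighbourhood $U$ of a point of $Z$ contains a neighbourhood $U'$ of that point such that all loops in $U'\setminus Z$ contract in $U\setminus Z$. The next theorem says that the embedding dimension of such a set equals its topological dimension.

\begin{theo}[{Shtan'ko \cite{St,St2}; see \cite[Section 3.4]{DV}}]\label{stanko}
Let $n\ge5$ and let $Z\subset\R^n$ be a compact $1$-LCC set of topological dimension at most $k\le n-3$. Let $\Lambda$ be a compact polyhedron of dimension at most $n-k-1$, and let $\varepsilon>0$. There is an isotopy of $\R^n$, starting at the identity, supported in $N(Z\cap\Lambda,\varepsilon)$ and moving points less than $\varepsilon$, whose final map sends $Z$ off $\Lambda$.
\end{theo}

\begin{theo}[{Munkres, Connell, Bing; see \cite[Lemma 2]{Mu}}]\label{smoothing}
Let $B\subset\R^n$ be an open ball, $n\ge5$. The final map of a compactly supported isotopy of $B$ starting at the identity is a uniform limit of compactly supported diffeomorphisms of $B$.
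\end{theo}

\section{Tame extension of global bi-Lipschitz mappings}

In this section a map into $\R^m$, $m<n$, is regarded as a map into $\R^n$ by appending zeros. Two maps $e,e'$ into $\R^n$ are \emph{tamely equivalent} if $e'=F\circ e$ for a tame homeomorphism $F$.

\begin{defi}
A Lipschitz map $p:Z\to\R^k$ is \emph{piecewise bi-Lipschitz} if $Z$ is a finite union of sets $Z_i$ such that each $p|_{Z_i}$ is a bi-Lipschitz embedding.
\end{defi}

This property, like that of being a bi-Lipschitz embedding, survives the addition of a map with a sufficiently small Lipschitz constant. Our first lemma is the exchange step used in \cite{BFJ}.

\begin{lem}\label{exchange}
Let $m<n$. If two bi-Lipschitz embeddings $Z\to\R^m$ differ by a permutation of the coordinates, or differ in only one coordinate, then they are tamely equivalent in $\R^n$.
\end{lem}

\begin{proof}
A permutation can be given determinant one by changing the sign of a zero coordinate. Now let the embeddings be $(a,w)$ and $(a',w)$, with $a,a'$ real valued. Then $a'$ is a Lipschitz function of $(a,w)$, and $a$ is a Lipschitz function of $(a',w)$. Two shears and a rotation give
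$(a,w,0)\mapsto(a,w,a')\mapsto(0,w,a')\mapsto(a',w,0)$.
\end{proof}

\begin{lem}\label{regular}
Let $X\subset\R^N$ be a semialgebraic set of dimension at most $k$. There is a semialgebraic bi-Lipschitz embedding $(p,u):X\to\R^k\times\R^{k+1}$ with $p$ piecewise bi-Lipschitz.
\end{lem}

\begin{proof}
If $N>k$, apply Theorem \ref{valette} and forget the last coordinate. This is a semialgebraic piecewise bi-Lipschitz map onto a subset of $\R^{N-1}$ of dimension at most $k$. By iteration we get a semialgebraic piecewise bi-Lipschitz map $p_0:X\to\R^k$.

Let $\Sigma$ be the closure of the set of unit secant vectors of $\{(p_0(x),x):x\in X\}\subset\R^{k+N}$. It is compact and semialgebraic, of dimension at most $2k$. For fixed $v\in\Sigma$, the condition $\Pi v=0$ has codimension $2k+1$ in the space of linear maps $\Pi:\R^{k+N}\to\R^{2k+1}$. Hence the maps $\Pi$ whose kernel misses $\Sigma$ are dense. Choose one whose first $k$ components are close to the first $k$ coordinates, and put $(p,u)(x)=\Pi(p_0(x),x)$. This is a bi-Lipschitz embedding, and $\Lip(p-p_0)$ is as small as we wish.
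\end{proof}

The next lemma replaces the count of secants. It involves no semialgebraic sets.

\begin{lem}\label{dense}
Let $k\ge1$ and $Z\subset\R^N$. Let $p:Z\to\R^k$ be piecewise bi-Lipschitz and let $u:Z\to\R^{k+1}$ be Lipschitz. There are maps $w:Z\to\R^{k+1}$ with arbitrarily small Lipschitz constant such that $(p,u+w)$ is a bi-Lipschitz embedding.
\end{lem}

\begin{proof}
Replace $Z$ by $\{(p(x),x):x\in Z\}$, so that $p$ becomes the projection $\R^k\times\R^N\to\R^k$, and extend $u$ to the whole space. Each piece $Z_i$ lies on a Lipschitz graph $\Gamma_i(t)=(t,\varphi_i(t))$, $t\in\R^k$. For each pair $i,j$ we want an inequality
\begin{equation}\label{pair}
|p(x)-p(y)|+|(u+w)(x)-(u+w)(y)|\ge c|x-y|\qquad(x\in Z_i,\ y\in Z_j)
\end{equation}
with $c>0$. Such an inequality persists under small Lipschitz perturbations, so it suffices to obtain it for one pair. Put
$$d(t)=|\varphi_i(t)-\varphi_j(t)|,\qquad U(t)=u(\Gamma_i(t))-u(\Gamma_j(t)).$$
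We claim that for every $\varepsilon\in(0,1)$ there are $W:\R^k\to\R^{k+1}$ and $c>0$ with
\begin{equation}\label{W}
\Lip W\le\varepsilon,\qquad |W|\le\varepsilon d,\qquad |U+W|\ge cd .
\end{equation}

Let $r=d/(10(1+\Lip d))$. Take a maximal disjoint family of balls $B(t_\nu,r_\nu/5)$ with $r_\nu=r(t_\nu)>0$. Since $\Lip r\le1/10$, the balls $B_\nu=B(t_\nu,r_\nu)$ cover $\{d>0\}$, and $r_\nu/2\le r\le 2r_\nu$ on $2B_\nu$. Also, each $2B_\nu$ meets a bounded number of the others. So the balls can be divided into finitely many classes, with the $2B_\nu$ disjoint within each class. Let $\chi_\nu$ be a $(1/r_\nu)$-Lipschitz function with values in $[0,1]$, equal to $1$ on $B_\nu$ and to $0$ outside $2B_\nu$.

We treat the classes in turn, modifying $U$ each time. Let $U'$ be the map obtained before class $\ell$, and fix $\varepsilon_\ell>0$. For $0<\eta<1$, the set $U'(B_\nu)$ can be covered by $C\eta^{-k}$ balls of radius $\eta r_\nu$. Hence its $\eta r_\nu$-neighbourhood in $\R^{k+1}$ has volume at most $C'\eta r_\nu^{k+1}$. Therefore there are $\eta_\ell>0$, independent of $\nu$, and vectors $a_\nu$ with
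$$|a_\nu|\le\varepsilon_\ell r_\nu,\qquad |U'+a_\nu|\ge\eta_\ell r_\nu\ \text{ on }B_\nu .$$
Add to $U'$ the sum of the $a_\nu\chi_\nu$ over class $\ell$. This sum is $2\varepsilon_\ell$-Lipschitz and is bounded by $2\varepsilon_\ell r$. Choose the numbers $\varepsilon_\ell$ successively, so that $\sum\varepsilon_\ell\le\varepsilon/2$ and $\sum_{m>\ell}\varepsilon_m\le\eta_\ell/8$. The total correction $W$ then satisfies $|U+W|\ge\eta_\ell r/4$ on the balls of class $\ell$. This proves \eqref{W}.

Define $w(\Gamma_i(t))=W(t)$ and $w(\Gamma_j(t))=0$. These agree where the graphs meet. For $x=\Gamma_i(t)$ and $y=\Gamma_j(t')$ we have $|w(x)-w(y)|\le\varepsilon d(t)\le C\varepsilon|x-y|$, with $C$ independent of $\varepsilon$. So $w$ has a $C'\varepsilon$-Lipschitz extension. Finally,
$$|x-y|\le d(t)+C|t-t'|,\qquad cd(t)\le|(u+w)(x)-(u+w)(y)|+C''|t-t'|,$$
and these give \eqref{pair}.
\end{proof}

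We can now prove the first main result.

\begin{theo}\label{tame}
Let $X,Y\subset \R^n$ be closed sets contained in semialgebraic sets of dimension at most $k$. If $n\ge 2k+2$, then every bi-Lipschitz homeomorphism $f:X\to Y$ extends to a tame bi-Lipschitz homeomorphism $F$ of $\R^n$. In particular, $F$ preserves volume and is joined to the identity by a continuous family of tame homeomorphisms.
\end{theo}

\begin{proof}
For $k=0$ the map $f$ is semialgebraic and Theorem \ref{bfj} applies, so let $k\ge1$. Apply Lemma \ref{regular} and Theorem \ref{bfj} to closed semialgebraic sets of dimension at most $k$ containing $X$ and $Y$. We obtain bi-Lipschitz embeddings
$$(p,u),\ (q,v):X\to\R^k\times\R^{k+1},$$
with $p$ and $q$ piecewise bi-Lipschitz, such that the inclusion of $X$ is tamely equivalent to $(p,u)$ and $f$ is tamely equivalent to $(q,v)$. It remains to connect these two embeddings.

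For $0\le i\le k$ consider the maps $X\to\R^{2k+1}$ given by
\begin{align*}
E_i&=(p;\ q_1,\dots,q_i,\ u_{i+1},\dots,u_{k+1}),\\
E'_i&=(q;\ p_1,\dots,p_i,\ v_{i+1},\dots,v_{k+1}).
\end{align*}
In the sequence $E_0,\dots,E_k,E'_k,\dots,E'_0$, consecutive terms differ in one coordinate, up to a permutation. The first $k$ coordinates of each term form a piecewise bi-Lipschitz map.

Apply Lemma \ref{dense} to these terms in turn. Each application perturbs $k+1$ of the $4k+2$ coordinate functions of $p,u,q,v$, and we use the perturbed functions in all the terms. Take each perturbation so small that $p$ and $q$ remain piecewise bi-Lipschitz and the terms already treated remain embeddings. At the end all the terms are bi-Lipschitz embeddings. By Lemma \ref{exchange} they are all tamely equivalent.

The total perturbation can be made as small as we wish. We can therefore pass from the original $(p,u)$ to the perturbed $E_0$ one coordinate at a time, through bi-Lipschitz embeddings. The same holds for $(q,v)$ and $E'_0$. Lemma \ref{exchange} now gives $F$.

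For the last assertion, note that shears preserve volume, that the function $\varphi$ in a shear can be replaced by $t\varphi$, and that $SL_n(\R)$ is connected.
\end{proof}

\begin{co}
If $n\ge2k+2$, then outer Lipschitz equivalent closed semialgebraic subsets of $\R^n$ of dimension $k$ are ambient Lipschitz equivalent.
\end{co}

\begin{ex}\label{links}
{\rm Let $k<n\le 2k+1$ and $n\ge2$. Let $X\subset\R^n$ be the union of two disjoint round spheres of dimensions $k$ and $n-k-1$, with linking number one. Let $f$ fix the first sphere and translate the second far away. Then $f$ is bi-Lipschitz, but it has no extension to a homeomorphism of $\R^n$. The semialgebraic, Assouad and Nagata dimensions of $X$ all equal $k$. So the bound in Theorem \ref{tame} is optimal. Taking $k=\lfloor n/2\rfloor$ shows that the bound in Theorem \ref{main}(a) is optimal. For $n\ge5$ it also shows that the bound on $\dim_N$ in (b) is optimal.}
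\end{ex}

\section{Extension from arbitrary sets of small dimension}

In this section $n\ge2$ and $k=\lfloor n/2\rfloor-1$, so that $2k+1<n$. A nonempty closed set $X\subset\R^n$ is called \emph{thin} if one of the following holds:
\begin{itemize}
\item[(a)] $X$ is $(C,s)$-homogeneous with $s<k+1$;
\item[(b)] $n\ge5$, $X$ is $(C,s)$-homogeneous with $s<n-2$, and $\dim_NX\le k$ with constant $C$.
\end{itemize}
The nonempty sets of Theorem \ref{main} are thin, because for $n\le4$ its condition (b) implies its condition (a). Similarities preserve $C$ and $s$. An $L$-bi-Lipschitz embedding changes $C$ by a factor depending only on $n$, $s$ and $L$.

All the lemmas below are quantitative: the constants in a conclusion depend only on $n$ and on the constants in the hypotheses, including any prescribed $\varepsilon$, $\eta$ or $\theta$. We call such constants \emph{uniform}. \emph{Bounded} means bounded by a uniform constant, and \emph{near $A$} means on $N(A,\delta)$ for a uniform $\delta>0$.

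\begin{defi}
{\rm A smooth map defined near $A$ is \emph{controlled} if its Lipschitz constant and its derivatives of each positive order are bounded. A family $u_t$, $t\in[0,1]$, is controlled if $(x,t)\mapsto u_t(x)$ is. A \emph{controlled embedding} is a controlled map into $\R^n$ which is bi-Lipschitz with a uniform constant.

A controlled embedding $u$ is \emph{framed} if near $A$ there is a controlled family of matrices $M_t(x)$, with $M_t$ and $M_t^{-1}$ bounded, such that $M_0=I$ and $M_1=Du$.

We denote by $\G$ the class of time-one maps of time-dependent vector fields on $\R^n$ which are bounded together with their derivatives of each order.}
\end{defi}

An $L$-bi-Lipschitz embedding $u$ of a ball $B(x,\rho)\subset\R^n$ into $\R^n$ covers $B(u(x),\rho/L)$. Hence the inverse of a controlled embedding near $A$ is a controlled embedding near $u(A)$. Compositions and inverses of framed embeddings are framed, as one sees by multiplying and inverting the matrices. The class $\G$ is closed under composition and inversion. Its elements are framed embeddings of $\R^n$ at bounded distance from the identity. Conjugation by a dilation with a uniform ratio preserves all these notions. When we concatenate families, we reparametrize time to make the result smooth.

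Let $K$ be the $k$-skeleton of the unit cubical grid, that is, the set of points with at least $n-k$ coordinates in $\Z$. Let $K^*$ be the set of points with at least $k+1$ coordinates in $\Z+\frac12$. It has dimension $n-k-1$. The letter $P$ always denotes a union of closed faces of $K$. For $0<\eta\le1/4$, let $T(P,\eta)$ be the closed $\eta$-neighbourhood of $P$ in the maximum norm. A \emph{tube} is a set $\alpha(T(P,\eta))$ with $\alpha\in\G$ and $\eta$ uniform.

Let $\zeta_t$ be the flow of $\dot x_i=-\sin2\pi x_i$, $i=1,\dots,n$. It moves each coordinate by less than $1/2$. Looking at each coordinate separately, we see that it has the following two properties.
\begin{itemize}
\item[(F1)] $\zeta_t(T(P,\eta))\subset T(P,\eta)$ for $t\ge0$. Given $\eta'>0$, there is a uniform $\tau$ with $\zeta_\tau(T(P,\eta))\subset T(P,\eta')$.
\item[(F2)] Given $\theta,\eta>0$, there is a uniform $\tau$ such that $\zeta_\tau(x)\in T(K,\eta)$ whenever $\dist(x,K^*)\ge\theta$.
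\end{itemize}
For (F2), note that at most $k$ coordinates of $x$ are closer than $\theta/\sqrt n$ to $\Z+\frac12$.

We begin with a uniform general position lemma. This is where the inequality $2k+1<n$ is used.

\begin{lem}\label{gp}
Let $h\in\G$ and $S=h(P)$. Let $u_t$ be a controlled family of maps into $\R^n$, defined near $S$, such that
\begin{equation}\label{coarse}
|x-y|\le C(|u_t(x)-u_t(y)|+1)
\end{equation}
for $x,y\in S$ and all $t$. Given $\theta,\varepsilon\in(0,1)$, there are a controlled map $b:\R^n\to\R^n$ with $|b|+|Db|<\varepsilon$ and a uniform $c>0$ such that
$$|(u_t+b)(x)-(u_t+b)(y)|\ge c|x-y|$$
for all $t$ and all $x,y\in S$ with $|x-y|\ge\theta$.
\end{lem}

\begin{proof}
We may assume $C\ge1$. For $|x-y|\ge R:=6C$ the conclusion follows from \eqref{coarse} as soon as $|b|\le1$. Cover $S$ by balls $B_\nu$ of radius $\theta/4$, centred at a maximal $\theta/4$-separated subset. Divide them into a bounded number of classes so that centres in one class are more than $2R+2$ apart. Let $\chi_\nu$ be translates of a fixed smooth function, with $\chi_\nu=1$ on $B_\nu$ and with support in $2B_\nu$.

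Treat the classes in turn. Let $v_t$ be the family obtained before class $\ell$, and fix $\varepsilon_\ell>0$. For a ball $B_\nu$ of this class, put
$$E_\nu=\{v_t(y)-v_t(x): x\in S\cap B_\nu,\ y\in S,\ \theta\le|x-y|\le R,\ t\in[0,1]\}.$$
For $0<\eta<1$ this set can be covered by $C'\eta^{-2k-1}$ balls of radius $\eta$. So its $\eta$-neighbourhood has volume at most $C''\eta^{n-2k-1}$. Hence there are a uniform $\eta_\ell>0$ and vectors $a_\nu$ with $|a_\nu|<\varepsilon_\ell$ and $\dist(a_\nu,E_\nu)\ge\eta_\ell$.

Add to $v_t$ the sum of the $a_\nu\chi_\nu$ over class $\ell$. For $x,y$ as in the definition of $E_\nu$, this sum equals $a_\nu$ at $x$ and vanishes at $y$. So the new images of $x$ and $y$ are at least $\eta_\ell$ apart. It remains to choose the $\varepsilon_\ell$ successively, so small that $\sum_{m>\ell}\varepsilon_m\le\eta_\ell/4$ and that the total correction $b$ satisfies $|b|+|Db|<\varepsilon$.
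\end{proof}

\begin{lem}\label{approx}
Let $\Phi_t$ be a controlled family of maps into $\R^n$, defined and satisfying \eqref{coarse} near $P$. Let $M_t$ be a controlled family of matrices near $P$, with $M_t$ and $M_t^{-1}$ bounded. Given $\varepsilon>0$, there are a controlled isotopy $h_s\in\G$ with $h_0=\id$ and $|h_s-\id|<\varepsilon$, and a controlled family of embeddings $w_t$ near $h_1(P)$, such that
$$|w_t-\Phi_t|<\varepsilon,\qquad |Dw_t-M_t|<\varepsilon .$$
Suppose in addition that, for $t\notin(\frac13,\frac23)$, the map $\Phi_t$ is a controlled embedding and $M_t=D\Phi_t$. Then we can take $w_0=\Phi_0$ and $w_1=\Phi_1$.
\end{lem}

\begin{proof}
Apply Theorem \ref{hol} on the torus $\R^n/\Z^n$ to the polyhedron $K/\Z^n$ and the section with value $0$ and derivative $I$. Lift the result to $\R^n$. For any $\varepsilon_1>0$ we get an $\varepsilon_1$-small isotopy $h_s$ and a map $\sigma$ near $h_1(K)$ with
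$$|\sigma|<\varepsilon_1,\qquad|D\sigma-I|<\varepsilon_1.$$
Both are periodic, hence controlled with bounds depending only on $n$ and $\varepsilon_1$. For small $\varepsilon_1$ we can define, near $S=h_1(P)$,
$$u_t=\Phi_t+(M_t-D\Phi_t)\sigma .$$
Then
$$Du_t-M_t=(M_t-D\Phi_t)(D\sigma-I)+\big(D(M_t-D\Phi_t)\big)\sigma .$$
So $|u_t-\Phi_t|$ and $|Du_t-M_t|$ are at most $C\varepsilon_1$, with $C$ independent of $\varepsilon_1$. Fix a uniform $\varepsilon_1<\varepsilon$ such that $C\varepsilon_1<\varepsilon/2$ and $(Du_t)^{-1}$ is bounded.

The second derivatives of $u_t$ are bounded. Hence there are uniform $\theta,c_1>0$ such that $|u_t(x)-u_t(y)|\ge c_1|x-y|$ whenever $x\in N(S,\theta)$ and $|x-y|\le3\theta$. Take $b$ from Lemma \ref{gp} for this $\theta$, with $|b|+|Db|<\min(\varepsilon,c_1)/2$, and put $w_t=u_t+b$. For points at distance at most $3\theta$, the lower bound persists with $c_1/2$. For points of $N(S,\delta)$ at a larger distance, a lower bound follows from Lemma \ref{gp} applied to nearest points of $S$, if the uniform number $\delta\le\theta$ is small enough. Thus the $w_t$ are controlled embeddings.

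Under the additional hypothesis, $u_t=\Phi_t$ for $t\notin(\frac13,\frac23)$. Put instead $w_t=u_t+\psi(t)b$, where $\psi:[0,1]\to[0,1]$ is smooth, equals $1$ on $[\frac13,\frac23]$, and vanishes at $0$ and $1$. If $\Lip b$ is small enough, $w_t$ is a controlled embedding for the remaining values of $t$ as well.
\end{proof}

\begin{lem}\label{unknot}
Let $A$ be a tube and let $u$ be a framed embedding near $A$ such that $u-\id$ is bounded. Let $E$ be the union of the segments $[z,u(z)]$, $z\in A$. Given $\varepsilon>0$, there is $H\in\G$ which equals $u$ near $A$ and equals the identity outside $N(E,\varepsilon)$.
\end{lem}

\begin{proof}
Write $A=\alpha(T)$ with $T=T(P,\eta)$. The maps $u_0=\alpha$ and $u_1=u\circ\alpha$ are framed embeddings near $T$. Let $\Phi_t$ be the linear homotopy between them, reparametrized to be constant on $[0,\frac13]$ and on $[\frac23,1]$. It satisfies \eqref{coarse}, because it stays at bounded distance from $\alpha$. The two framings give a family $M_t$ which equals $Du_0$ on $[0,\frac13]$ and $Du_1$ on $[\frac23,1]$. Apply Lemma \ref{approx} with accuracy $\min(\varepsilon,\eta)/2$ to obtain $h_s$ and $w_t$.

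Choose a uniform $\eta'\le\eta/2$ so small that the $w_t$ are controlled embeddings near $h_1(T(P,\eta'))$. By (F1), choose $\tau$ with $\zeta_\tau(T)\subset T(P,\eta')$. Let $\kappa_t$ be the concatenation of the isotopies $\zeta_{s\tau}$ and $h_s\circ\zeta_\tau$, $s\in[0,1]$. Then $\kappa_0=\id$ and $\kappa_t(T)\subset T$ for all $t$. Now concatenate
$$u_0\circ\kappa_t,\qquad w_t\circ\kappa_1,\qquad u_1\circ\kappa_{1-t}.$$
The result is a controlled family $v_t$ of embeddings near $T$, with $v_0=u_0$, $v_1=u_1$ and $v_t(T)\subset N(E,\varepsilon/2)$.

Let $\chi$ be a controlled cut-off function, equal to $1$ near $T$ and supported in a sufficiently small uniform neighbourhood of $T$. The vector field $(\chi\,\partial_tv_t)\circ v_t^{-1}$, extended by zero, is bounded with all its derivatives and vanishes outside $N(E,\varepsilon)$. Its time-one map $H$ satisfies $H\circ u_0=u_1$ near $T$.
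\end{proof}

The next lemma is the only place where thinness is used directly.

\begin{lem}\label{push}
If $X$ is thin, there are $a\in\G$ and a uniform $\theta>0$ such that $|a-\id|\le1$ and $\dist(a(X),K^*)\ge\theta$.
\end{lem}

\begin{proof}
Put $\Lambda=K^*\cap[0,1]^n$ and $B=B(0,2n)$. The closed subsets of $\R^n$, including the empty one, form a compact metrizable space under local Hausdorff convergence. Let $\mathcal Z$ be the closure in this space of the family of thin sets of a given type, (a) or (b), with given $C$ and $s$. Fix a small $\varepsilon>0$.

\emph{Claim.} For each $Z\in\mathcal Z$ there is a diffeomorphism $d$, joined to the identity by a smooth isotopy with compact support in $B$, such that $|d-\id|<\varepsilon$ and $d(Z)\cap\Lambda=\emptyset$.

It suffices to move $Z_0=Z\cap\overline B$ off $\Lambda$. Being part of a limit of $(C,s)$-homogeneous sets, $Z_0$ can be covered by $C'\eta^{-s}$ balls of radius $\eta$, for every $\eta\in(0,1)$.

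In case (a), the difference set $\Lambda-Z_0$ has measure zero, since $(n-k-1)+s<n$. Take a small vector $v$ outside it. Then $d=\id+\chi v$ works, where $\chi$ is a cut-off function supported in $B$ and equal to $1$ on $N(\Lambda,1)$.

In case (b), we check the hypotheses of Theorem \ref{stanko}. Given $r>0$, choose a thin set $X'$ of our family with $Z_0\subset N(X',r/2)$, and take its Nagata cover at scale $r$. The $r/2$-neighbourhoods of the members form an open cover of $Z_0$ with multiplicity at most $k+1$ and mesh at most $(C+1)r$. Hence $Z_0$ has topological dimension at most $k$. Next, a small loop in the complement of $Z_0$ can be made polygonal, and it then bounds a small polyhedral singular disc. Since $2+s<n$, almost every translate of this disc misses $Z_0$, and a sufficiently small translation does not move the loop across $Z_0$. Hence $Z_0$ is $1$-LCC.

Theorems \ref{stanko} and \ref{smoothing} now give a diffeomorphism $d_1$ with compact support in $B$, such that $|d_1-\id|<\varepsilon$ and $d_1(Z_0)\cap\Lambda=\emptyset$. Put $d_\rho(x)=\rho\, d_1(x/\rho)$ for $0<\rho\le1$. The map $d_1\circ d_\rho^{-1}$ is the identity for $\rho=1$, and it tends uniformly to $d_1$ as $\rho\to0$. For small $\rho$ it is the required $d$. This proves the Claim.

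For fixed $d$ and $\theta'$, the condition $\dist(d(Z),\Lambda)>\theta'$ is open in $Z$. By compactness, finitely many maps $d$ and a single $\theta'>0$ serve all $Z\in\mathcal Z$. So these maps lie in $\G$, and $\theta'$ is uniform.

Divide $\Z^n$ into a bounded number of classes so that the balls $m+B$ are disjoint within each class. Treat the classes in turn. At step $\ell$ the current image of $X$ is thin, with uniform constants. Apply the above to its translates by $-m$, with $\varepsilon=\varepsilon_\ell$, simultaneously in all the balls $m+B$ of class $\ell$. This gives an element of $\G$ which moves points less than $\varepsilon_\ell$. It puts the set at a uniform distance $\theta_\ell>0$ from all the sets $m+\Lambda$ of that class. Choose the $\varepsilon_\ell$ successively, with $\sum\varepsilon_\ell\le1$ and $\sum_{i>\ell}\varepsilon_i\le\theta_\ell/2$. The composition of these maps is $a$.
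\end{proof}

We now approximate a bi-Lipschitz embedding at the unit scale.

\begin{lem}\label{rough}
Let $X$ be thin and let $f:X\to\R^n$ be an $L$-bi-Lipschitz embedding. There are a tube $A$, a framed embedding $g$ near $A$, and uniform $\delta,C>0$ such that
$$N(X,4\delta)\subset A\subset N(X,C),\qquad |g-f|\le C\ \text{ on }X .$$
\end{lem}

\begin{proof}
Extend $f$ to a Lipschitz map on $\R^n$ and mollify at scale $1$. We get a controlled map $\Phi$ with $\Phi-f$ bounded on $X$. Let $P$ be the union of the faces of $K$ which meet $N(X,2+\sqrt n)$. Since $f$ is bi-Lipschitz, $\Phi$ satisfies \eqref{coarse} near $P$.

Apply Lemma \ref{approx} with $\Phi_t=\Phi$, $M_t=I$ and $\varepsilon=1/2$. The embedding $w_0$ is framed by the linear homotopy from $I$ to $Dw_0$. So $\gamma=w_0\circ h_1$ is a framed embedding near $T(P,2\eta)$, for some uniform $\eta\le1/8$, and $\gamma-\Phi$ is bounded there.

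Take $a$ from Lemma \ref{push}. By (F2) there is a uniform $\tau$ such that $a'=\zeta_\tau\circ a$ sends $X$ into $T(K,\eta)$. Since $|a'-\id|\le1+\sqrt n/2$, it sends $X$ into $T(P,\eta)$. Put $A=(a')^{-1}(T(P,2\eta))$ and $g=\gamma\circ a'$.
\end{proof}

The error in Lemma \ref{rough} may be much larger than the thickness of the tube. The next lemma corrects this, and it is what makes the approximations at different scales nested.

\begin{lem}\label{model}
In Lemma \ref{rough} we can also require that $f(X)\subset g(A)$ and
$$|g^{-1}(f(x))-x|\le\delta\qquad\text{for all }x\in X .$$
\end{lem}

\begin{proof}
Take $A$, $\delta$ and $g_0$ from Lemma \ref{rough}, and let $L_0$ be the bi-Lipschitz constant of $g_0$. The set $Y=f(X)$ is thin. The map $\varphi=g_0\circ f^{-1}:Y\to\R^n$ is bi-Lipschitz with a uniform constant, and $\varphi-\id$ is bounded.

For $\rho>0$, apply Lemma \ref{rough} to the set $Y/\rho$ and the map $y\mapsto\varphi(\rho y)/\rho$. We get a tube $A_1$ and a framed embedding $g_1$, with a constant $C_1$ which does not depend on $\rho$. Fix a uniform $\rho$ with $C_1\rho<\delta/L_0$. Then $g_1-\id$ is bounded near $A_1$. By Lemma \ref{unknot}, $g_1$ agrees near $A_1$ with some $H\in\G$. The map $e(y)=\rho H(y/\rho)$ lies in $\G$, and $|e-\varphi|<\delta/L_0$ on $Y$.

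For $x\in X$ we thus have
$$e(f(x))\in B(g_0(x),\delta/L_0)\subset g_0(B(x,\delta)).$$
So $g=e^{-1}\circ g_0$ has the required properties, with the same $A$ and $\delta$.
\end{proof}

We are ready for the second main result.

\begin{theo}\label{main}
Let $n\ge2$ and let $X\subset\R^n$ be a closed set such that either

{\rm (a)} $\dim_A X<\lfloor n/2\rfloor$, or

{\rm (b)} $n\ge 2\dim_N X+2$ and $\dim_A X<n-2$.

\noindent Then every $L$-bi-Lipschitz embedding $f:X\to\R^n$ extends to a bi-Lipschitz homeomorphism $F$ of $\R^n$. The constant of $F$ depends only on $n$, $L$ and the thinness constants $C,s$ of $X$. Moreover, $F$ is smooth off $X$ and is joined to the identity by a continuous family of bi-Lipschitz homeomorphisms.
\end{theo}

\begin{proof}
We may assume that $X$ is nonempty, hence thin. Put $Y=f(X)$. For each $r>0$, apply Lemma \ref{model} to the set $X/r$ and the map $x\mapsto f(rx)/r$, and dilate back. We get closed sets $A_r$ and $L'$-bi-Lipschitz embeddings $g_r$ of neighbourhoods of $A_r$, such that
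\begin{equation}\label{Ar}
N(X,4\delta r)\subset A_r\subset N(X,Cr),\qquad |g_r^{-1}(f(x))-x|\le\delta r\quad(x\in X).
\end{equation}
All the constants, including those of the tubes and framings before dilating back, are independent of $r$. Put $A'_r=g_r(A_r)$. From \eqref{Ar} we get
\begin{equation}\label{Br}
N(Y,3\delta r/L')\subset A'_r,\qquad |g_r(z)-f(x)|\le L'(C+\delta)r
\end{equation}
whenever $z\in A_r$, $x\in X$ and $|z-x|\le Cr$.

\emph{Step 1: connecting two scales.} Fix $\lambda\in(0,1)$ with $(L')^2(C+\delta)\lambda\le\delta$. Let $z\in A_{\lambda r}$, and let $x\in X$ be a nearest point to $z$. Then $|z-x|\le\delta r$ and, by \eqref{Br}, $|g_{\lambda r}(z)-f(x)|\le\delta r/L'$. Hence $g_{\lambda r}(z)\in A'_r$, and the map $u=g_r^{-1}\circ g_{\lambda r}$ satisfies
$$|u(z)-x|\le|u(z)-g_r^{-1}(f(x))|+\delta r\le2\delta r .$$
So the whole segment $[z,u(z)]$ lies within distance $2\delta r$ of $X$.

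After dilation by $1/(\lambda r)$, the set $A_{\lambda r}$ is a tube, and $u$ is a framed embedding near it at bounded distance from the identity. The bounds depend on $\lambda$ but not on $r$. Apply Lemma \ref{unknot} and dilate back. We get a diffeomorphism $H_r$ of $\R^n$, bi-Lipschitz with a constant independent of $r$. It equals $u$ on a neighbourhood of $A_{\lambda r}$ and equals the identity outside $N(X,3\delta r)$. In particular $H_r(A_r)=A_r$. Therefore $F_r=g_r\circ H_r$ maps $A_r$ bijectively onto $A'_r$, it is bi-Lipschitz with a uniform constant, and
\begin{equation}\label{Fr}
\begin{aligned}
F_r&=g_{\lambda r}&&\text{on a neighbourhood of }A_{\lambda r},\\
F_r&=g_r&&\text{outside }N(X,3\delta r).
\end{aligned}
\end{equation}

\emph{Step 2: gluing.} Let $r$ run through the numbers $\lambda^j$, $j\in\Z$. By \eqref{Ar}, the sets $A_r\setminus A_{\lambda r}$ form a partition of $\R^n\setminus X$. By \eqref{Fr}, $F_r$ maps $A_r\setminus A_{\lambda r}$ onto $A'_r\setminus A'_{\lambda r}$. By \eqref{Br}, the latter sets form a partition of $\R^n\setminus Y$. So we obtain a bijection of $\R^n$ by setting
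$$F=f\ \text{ on }X,\qquad F=F_r\ \text{ on }A_r\setminus A_{\lambda r}.$$
Around a point of $\partial A_r$, both $F_r$ and $F_{r/\lambda}$ equal $g_r$, by \eqref{Fr}. Hence $F:\R^n\setminus X\to\R^n\setminus Y$ is a diffeomorphism, and $DF$ and $(DF)^{-1}$ are bounded.

\emph{Step 3: the bi-Lipschitz estimate.} Let $z\in A_r\setminus A_{\lambda r}$. By \eqref{Ar} and \eqref{Br}, both $\dist(z,X)$ and $\dist(F(z),Y)$ are comparable to $r$. Let $x\in X$ be nearest to $z$. Since $F_r(x)=g_{\lambda r}(x)$ is within $L'\delta\lambda r$ of $f(x)$, we have
\begin{equation}\label{near}
|F(z)-f(x)|\le C'r\le C''\dist(z,X).
\end{equation}
If $f(x')\in Y$ is nearest to $F(z)$, then
\begin{equation}\label{near2}
|z-x'|\le|z-x|+L|f(x)-f(x')|\le C'''\dist(F(z),Y).
\end{equation}

Now take any $z_1,z_2\in\R^n$. If the segment $[z_1,z_2]$ misses $X$, the bound on $DF$ controls $|F(z_1)-F(z_2)|$. Otherwise both points lie within $|z_1-z_2|$ of $X$. For nearest points $x_1,x_2\in X$, inequality \eqref{near} then gives
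$$|F(z_1)-F(z_2)|\le2C''|z_1-z_2|+L|x_1-x_2|\le(2C''+3L)|z_1-z_2| .$$
So $F$ is Lipschitz. The same argument with \eqref{near2} shows that $F^{-1}$ is Lipschitz.

Finally, choose the origin outside $X$. The framings show that $\det DF(0)>0$. The maps $x\mapsto tF(0)+(F(tx)-F(0))/t$, $0<t\le1$, join $F$ to the linear map $DF(0)$, which is joined to the identity in $GL_n^+(\R)$.
\end{proof}

\begin{co}\label{unique}
Let $X$ be a closed semialgebraic set of dimension $k$, for any $k\ge0$, and let $n\ge 2k+2$. For any two bi-Lipschitz embeddings $f,g:X\to\R^n$ there is a bi-Lipschitz homeomorphism $F$ of $\R^n$ with $g=F\circ f$.
\end{co}

\begin{proof}
By Lemma \ref{regular}, $X$ is a finite union of sets which embed bi-Lipschitzly into $\R^k$. Hence $\dim_Af(X)\le k<\lfloor n/2\rfloor$. Apply Theorem \ref{main}(a) to $g\circ f^{-1}$.
\end{proof}

\section{Local case}

\begin{theo}\label{local}
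Let $(X,0)\subset(\R^n,0)$ be a germ of a closed semialgebraic set of dimension $k$, and let $n\ge2k+2$. Every germ of a bi-Lipschitz embedding $f:(X,0)\to(\R^n,0)$ extends to a germ of a bi-Lipschitz homeomorphism of $(\R^n,0)$. If the image germ is semialgebraic, the extension can be chosen tame.
\end{theo}

\begin{proof}
Restrict $f$ to the intersection of $X$ with a small closed ball. Then apply Corollary \ref{unique} for the first assertion and Theorem \ref{tame} for the second.
\end{proof}

For semialgebraic $f$ one dimension less is enough \cite[Theorem 5.9]{BFJ}. This is not so in general.

\begin{ex}\label{sheets}
{\rm Let $k\ge1$, let $e_1$ be a unit vector of $\R^{k+1}$, and put
$$X=\{(x,0):x\in\R^k\}\cup\{(x,|x|^2e_1):x\in\R^k\}\subset\R^k\times\R^{k+1}.$$
For $\rho=4^{-j}$, $j\ge1$, divide the cube $Q_\rho=[\rho,2\rho]^k$ into $\rho^{-k}$ cubes of side $\rho^2$. Fix a smooth map of degree one from a cube to $S^k$ which equals $e_1$ on a neighbourhood of the boundary. Define $\omega:\R^k\to S^k$ to be a rescaled copy of this map on each small cube, and to be $e_1$ elsewhere. Then $|D\omega(x)|\le C|x|^{-2}$, so $|x|^2\omega(x)$ is Lipschitz around $0$. Put
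$$f(x,0)=(x,0),\qquad f(x,|x|^2e_1)=(x,|x|^2\omega(x)).$$
This map is bi-Lipschitz on each sheet around $0$, and it preserves distances between points of different sheets. So it is a germ of a bi-Lipschitz embedding into $\R^{2k+1}$.

Suppose that $f$ extends to a germ $F$ of a bi-Lipschitz homeomorphism. Let $\nu(x,s)$ be the $\R^{k+1}$-component of $F(x,se_1)$. Since $F$ fixes the first sheet, $|\nu(x,s)|\ge cs$ for small $x$ and small $s>0$. So for small $\rho$ the map $\Omega=\nu/|\nu|$ is Lipschitz on
$$D_\rho=\{(x,s):x\in Q_\rho,\ |x|^2\le s\le\rho\},$$
and $|D\Omega|\le C/s$ there. Pull back by $\Omega$ the volume form of $S^k$ of total mass one. By Stokes' theorem, its integral over $\partial D_\rho$ is zero.

On the bottom face $\Omega=\omega$, so this face contributes $\pm\rho^{-k}$. The top face contributes $O(1)$. The side faces contribute at most
$$C\rho^{k-1}\int_{\rho^2}^{\rho}s^{-k}\,ds\le C\rho^{1-k}\log(1/\rho).$$
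For small $\rho$ these terms cannot cancel, a contradiction. Hence the bound in the first assertion of Theorem \ref{local} is optimal for every $k\ge1$.}
\end{ex}

\begin{re}
{\rm Two questions are not settled here. The image in Example \ref{sheets} is not semialgebraic, and we do not know whether $n=2k+1$ suffices for an arbitrary bi-Lipschitz map between two semialgebraic germs. We also do not know whether the extension in Theorem \ref{main} can always be chosen tame.}
\end{re}

\end{document}
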